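\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Sc}{\Sigma_C}
\newcommand{\Sd}{\Sigma_D}
\newcommand{\Cr}{\overline{r}}
\newcommand{\Cw}{\overline{w}}
\newcommand{\e}{\varepsilon}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\init}{\mathit{init}}
\newcommand{\Reg}{\mathit{Reg}}
\newcommand{\Inf}{\mathit{Inf}}
\newcommand{\First}{\mathit{First}}
\newcommand{\Stem}{\mathit{Stem}}
\newcommand{\Row}{\mathit{Row}}
\newcommand{\Hor}{\mathit{Hor}}
\newcommand{\Ver}{\mathit{Ver}}
\newcommand{\ok}{\mathit{ok}}
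\newcommand{\PSPACE}{\textsc{Pspace}\xspace}
\newcommand{\NEXPTIME}{\textsc{Nexptime}\xspace}
\newcommand{\CDsystem}{$(\Cc,\Dd)$-system\xspace}
\newcommand{\CDsystems}{$(\Cc,\Dd)$-systems\xspace}

\title{On verifying parametrized shared-memory pushdown systems by
  covering words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study systems made of a pushdown leader and arbitrarily many
  pushdown contributors that share a read/write register. It was proved
  in [Fortin, Muscholl, Walukiewicz'16] that the existence of a maximal
  trace in a regular property is \NEXPTIME-complete, for properties
  closed under repeating contributor actions. We give a short proof of
  this theorem from standard facts on automata and grammars. It replaces
  interleavings of contributors by coverings of a word with overlapping
  subwords, and describes the covered words directly. The known
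  complexity bounds for liveness and universal reachability come out of
  the same argument.
\end{abstract}

\section{Introduction}

Two recursive processes that share a variable are as powerful as a Turing
machine. Hague~\cite{Hague11} showed that reachability becomes decidable
when one of them is replaced by an unknown number of anonymous
\emph{contributors}. The other process is called the \emph{leader}, and
all communication goes through plain reads and writes of a register with
finitely many values. Reachability in this model is
\PSPACE-complete~\cite{EGM16}, and liveness was proved decidable
in~\cite{DEGM15}.

Fortin, Muscholl and Walukiewicz~\cite{FMW16,FMW17} obtained a general
result. They consider regular properties of maximal traces, finite or
infinite, that are preserved when actions of contributors are repeated.
They show that it is \NEXPTIME-complete to decide if some maximal trace
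has such a property. Their upper bound, in the full version~\cite{FMW16},
goes through four constructions. A protocol of requests and
acknowledgements makes all actions visible to the leader. A theorem
of~\cite{DEGM15} on effective stack-height makes the contributors
finite-state. Infinite runs are then treated by a semantics with
capacities, combined with an algorithm for reachability. Finite runs are
treated by a semantics with sets of states.

Our proof needs none of these constructions, and no earlier result about
the model. In a trace, the contributor actions are \emph{partitioned}
into finitely many traces of single contributors. For the properties in
question it is enough that they be \emph{covered} by such traces, because
an action claimed by several contributors can be repeated. Overlapping
subwords do not compete for positions, so each can be chosen on its own.
For infinite traces it then suffices to look at the first occurrence of
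each letter, and at one loop for each recurring letter. For finite traces
it suffices to look at the first and the last position of each of
exponentially many types. In both cases the algorithm guesses a regular
language and runs one emptiness test on a pushdown automaton.
\medskip

\noindent\emph{Related work.}
The three theorems below are due to~\cite{FMW16}; our contribution is the
proof. Several of its ingredients have predecessors. The description of
traces by shuffles, and the observation that contributor actions can be
repeated (the copycat lemma), are in~\cite{EGM16,DEGM15}. First writes and
subwords are the basis of the reachability algorithms
of~\cite{EGM16,LMW15}. Lemma~\ref{lem:short} is well known,
see~\cite{EGM16,BLS15}. Our condition on recurring letters plays the role
of the $\omega$-support of~\cite{FMW16}, and our use of first and last
positions is related to their observation that a contributor state needs
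to appear and disappear only once. The lower bound is their tiling
reduction, which we present with grammars in place of counters on the
stack. A later analysis of liveness by Chini, Meyer and
Saivasan~\cite{CMS19} concerns finite-state processes and properties of
the leader.
\medskip

\noindent\emph{Outline of the paper.}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:problem} states
the theorems and reformulates the problem in terms of coverings. Infinite
and finite traces are the subject of Sections~\ref{sec:infinite}
and~\ref{sec:finite}, and Section~\ref{sec:general} derives the theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standard definitions}

We write $\Sigma^\infty=\Sigma^*\cup\Sigma^\omega$. A \emph{subword} of
$v$ is a word obtained by erasing letters from $v$, and $\Inf(v)$ is the
set of letters that occur infinitely often in $v$. A word $v_0z^\omega$
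with $z\ne\e$ is \emph{ultimately periodic}.

A \emph{B\"uchi automaton} is a nondeterministic finite automaton with two
sets of states $F$ and $R$. It accepts a finite word by ending in $F$, and
an infinite word by visiting $R$ infinitely often. A \emph{pushdown
system} has finitely many control states, an initial control state and
stack symbol, and finitely many rules $qA\xrightarrow{a}q'\gamma$, which
replace the top stack symbol $A$ by the word $\gamma$. Its \emph{states}
are the pairs $q\alpha$ of a control state and a stack. Its \emph{traces}
are the labels of the finite or infinite paths from the initial state. A
\emph{pushdown automaton} has in addition sets $F,R$ of control states,
used as above, and may have $\e$-rules.

We use the following classical facts.
\begin{description}
\item[(F1)] On finite words, pushdown automata and context-free grammars
  can be translated into each other in polynomial time. For grammars,
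  Chomsky normal form, union, concatenation, star, prefix closure,
  homomorphic image, intersection with a finite automaton, membership and
  emptiness all take polynomial time; see e.g.~\cite{HMU06}.
\item[(F2)] An LTL formula can be translated in exponential time into a
  B\"uchi automaton; see~\cite{VW94}, and~\cite{DV13} for finite words.
\item[(F3)] The set of infinite words accepted by a pushdown automaton is
  a finite union $\bigcup_j U_jV_j^\omega$, where $U_j\subseteq\Sigma^*$
  and $V_j\subseteq\Sigma^+$ have grammars computable in polynomial
  time~\cite{CG77,BEM97}. So its emptiness is decidable in polynomial
  time, and if it is non-empty then it contains an ultimately periodic
  word.
\end{description}
To recall why (F3) holds, let $j$ range over the pairs $qA$. Take for
$U_j$ the labels of the initial paths to some $qA\alpha$, and for $V_j$
the non-empty labels of the paths from $qA$ to some $qA\beta$ that visit
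$R$. An accepting path has infinitely many moments after which the stack
is never shorter. Infinitely many of them have the same $qA$, and we cut
the path at a sufficiently sparse sequence of these.

Unless stated otherwise, grammars are in Chomsky normal form. Their rules
are $A\to BC$ and $A\to a$, and possibly $A_0\to\e$ for a start symbol
$A_0$ that occurs in no right-hand side.

\begin{lemma}\label{lem:short}
  In a grammar with $k$ nonterminals, if $A$ derives $x$, then $A$ derives
  a subword of $x$ by a tree with at most $k$ nonterminals on each branch.
  This subword has length at most $2^k$.
\end{lemma}

\begin{proof}
  As long as a nonterminal occurs twice on a branch, replace the subtree
  at the upper occurrence by the subtree at the lower one.
\end{proof}

\subsection{\texorpdfstring{\CDsystems}{(C,D)-systems}}

Let $G$ be a finite set of register values, with initial value $g_\init$.
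The contributor $\Cc$ and the leader $\Dd$ are pushdown systems over the
following alphabets of reads and writes:
\[
  \Sc=\set{\Cr(g),\Cw(g):g\in G},\qquad \Sd=\set{r(g),w(g):g\in G}.
\]
We write $u|_C$ and $u|_D$ for the projections of a word $u$ on these
alphabets.

A configuration of the \CDsystem consists of a finite multiset of states
of $\Cc$, a state of $\Dd$, and a register value. In a step, one process
takes one of its transitions. A write of $g$ sets the register to $g$,
and a read of $g$ is allowed only if the register holds $g$. A \emph{run}
starts with the value $g_\init$, the leader, and any number $n\ge0$ of
contributors, all in their initial states. It is \emph{maximal} if it is
infinite or cannot be extended. A \emph{(maximal) trace} of the system is
the sequence of actions of a (maximal) run.

\section{Problem statement and overview of results}\label{sec:problem}

A property $\Pp\subseteq(\Sc\cup\Sd)^\infty$ is
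\emph{$\Cc$-expanding}~\cite{FMW16} if a word of $\Pp$ stays in $\Pp$ when
each occurrence of a letter $a\in\Sc$ is replaced by some word of $a^+$,
which may depend on the occurrence. Our goal is the following theorem.

\begin{theorem}\label{th:main}
  It is \NEXPTIME-complete to decide if a pushdown \CDsystem has a maximal
  trace in a $\Cc$-expanding property $\Pp$. This holds both when $\Pp$ is
  given by a B\"uchi automaton and when it is given by an LTL formula.
\end{theorem}

Two special cases concern a distinguished leader action $\top$. In the
\emph{repeated reachability problem} the property says that $\top$ occurs
infinitely often. In the \emph{max-safe problem}, whose complement is
\emph{universal reachability}, it says that $\top$ never occurs. We obtain
their complexity as a by-product.

\begin{theorem}\label{th:live}
  The existence of an infinite trace in a $\Cc$-expanding property given
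  by a B\"uchi automaton is decidable in \PSPACE. In particular, so is
  repeated reachability.
\end{theorem}

\begin{theorem}\label{th:safe}
  With a pushdown leader and pushdown contributors, the max-safe problem
  is \NEXPTIME-complete.
\end{theorem}

The bound in Theorem~\ref{th:live} is tight, as reachability is already
\PSPACE-hard~\cite{EGM16}. All the upper bounds rest on one notion.

\begin{definition}
  Let $L\subseteq\Sigma^\infty$ and $v\in\Sigma^\infty$. A \emph{copy of
  $L$} in $v$ is a set of positions of $v$ whose letters, from left to
  right, form a word of $L$. The word $v$ is \emph{covered} by $L$ if its
  set of positions is a union of finitely many copies of $L$.
\end{definition}

For example, $aab$ is covered by $\set{ab}$, while $a^\omega$ is not
covered by $a^*$.

Call a word over $\Sc\cup\Sd$ \emph{consistent} if every read carries the
value of the latest earlier write, or $g_\init$ if there is none. Call a
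state of a process \emph{$g$-blocked} if it has no outgoing write and no
outgoing read of $g$. We define three languages for each way
$e\in G\cup\set{\omega}$ in which a maximal run can end.
\begin{itemize}
\item $\Reg_\omega$ is the set of infinite consistent words. The sets
  $L^C_\omega$ and $L^D_\omega$ consist of all traces, finite or infinite,
  of $\Cc$ and of $\Dd$.
\item For $g\in G$, $\Reg_g$ is the set of finite consistent words that
  leave $g$ in the register. The sets $L^C_g$ and $L^D_g$ consist of the
  finite traces of $\Cc$ and of $\Dd$ that can end in a $g$-blocked state.
\end{itemize}
All the constraints that do not involve $\Cc$ are collected in
\[
  W_e=\set{u\in\Pp\cap\Reg_e : u|_D\in L^D_e}.
\]
Being $g$-blocked depends only on the control state and the top of the
stack, so $L^C_e$ and $L^D_e$ have pushdown automata of polynomial size. A
product construction gives a pushdown automaton for $W_e$. Its size is
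polynomial if $\Pp$ is given by an automaton, and exponential, by (F2), if
$\Pp$ is given by a formula.

\begin{lemma}\label{lem:cover}
  The system has an infinite trace in $\Pp$ iff $u|_C$ is covered by
  $L^C_\omega$ for some $u\in W_\omega$. It has a finite maximal trace in
  $\Pp$ iff $u|_C$ is covered by $L^C_g$ for some $g\in G$ and
  $u\in W_g$.
\end{lemma}

\begin{proof}
  A run is an interleaving, with a consistent label, of one path of $\Dd$
  and finitely many paths of $\Cc$. A finite run with final value $g$ is
  maximal iff all these paths end in $g$-blocked states. So both
  statements hold by definition if the copies are required to be pairwise
  disjoint.

  It remains to remove overlaps. Let $u\in W_e$, and fix finitely many
  copies of $L^C_e$ that cover $u|_C$. If a position with letter $a$ lies
  in $f\ge1$ of them, replace it by $a^f$, and give one of the new
  positions to each of these $f$ copies. The copies become disjoint and
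  spell the same words as before. The new word has the same projection on
  $\Sd$. It is in $\Reg_e$ because an immediate repetition of a read or a
  write is allowed and leaves the register unchanged. It is in $\Pp$
  because $\Pp$ is $\Cc$-expanding.
\end{proof}

\section{Infinite traces}\label{sec:infinite}

We describe the words covered by $L^C_\omega$ using at most two subword
conditions per letter. By (F3), write the set of infinite traces of $\Cc$
as $\bigcup_jU_jV_j^\omega$. For $a\in\Sc$ and $K\subseteq\Sc$, let
\[
  \First_a=\set{x\in\Sc^* : xa\in L^C_\omega},\qquad
  \Stem_{a,K}=\bigcup\set{U_j : V_j\cap K^*aK^*\ne\emptyset}.
\]
Given $a$ and $K$, grammars for these languages are computable in
polynomial time by (F1).

\begin{definition}
  A word $v\in\Sc^\infty$ with $\Inf(v)=K$ is \emph{admissible} if
  \begin{description}
  \item[(A1)] for every letter $a$ of $v$, the prefix of $v$ before the
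    first $a$ has a subword in $\First_a$, and
  \item[(A2)] for every $a\in K$, the word $v$ has a subword in
    $\Stem_{a,K}$.
  \end{description}
\end{definition}

\begin{lemma}\label{lem:adm}
  Every word covered by $L^C_\omega$ is admissible. Every admissible word
  that is finite or ultimately periodic is covered by $L^C_\omega$.
\end{lemma}

\begin{proof}
  Let $v$ be covered and $K=\Inf(v)$. For (A1), take a copy that contains
  the first $a$ and cut it there; prefixes of traces are traces. For (A2),
  one of the finitely many copies contains infinitely many occurrences of
  $a$. It spells a word $xy_1y_2\cdots$ with $x\in U_j$ and all
  $y_i\in V_j$, for some $j$. All but finitely many $y_i$ are in $K^*$,
  and infinitely many contain $a$. Hence $x\in\Stem_{a,K}$.

  Now let $v$ be admissible. By (A1), every position of $v$ lies in some
  copy. So it is enough to cover all but finitely many positions, and we
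  are done if $v$ is finite. Let $v=v_0z^\omega$, so that $K=\Inf(v)$ is
  the set of letters of $z$, and fix $a\in K$. By (A2) there are $j$, a
  subword $x\in U_j$ of $v$, and a word $yay'\in V_j$ with
  $y,y'\in K^*$. Then
  \[
    x(yay')^\omega=xy\,(ay'y)^\omega
  \]
  is a trace of $\Cc$. Put $p=|z|\cdot|ay'y|$. Let $i>|v_0|$ be a position
  carrying $a$, large enough for $xy$ to be a subword of the prefix before
  $i$. The positions $i,i+p,i+2p,\dots$ all carry $a$. Between two
  consecutive ones there are $p-1\ge|z|\cdot|y'y|$ letters. Any $|z|$
  consecutive letters there include all of $K$, so each gap has $y'y$ as a
  subword. Thus a single copy contains the whole progression. Taking at
  most one progression per residue modulo $p$, we cover all but finitely
  many occurrences of $a$. We do this for each $a\in K$.
\end{proof}

\begin{proposition}\label{prop:infinite}
  The system has an infinite trace in $\Pp$ iff $u|_C$ is admissible for
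  some $u\in W_\omega$. This can be decided in \NEXPTIME.
\end{proposition}

\begin{proof}
  Let $k$ be a polynomial bound on the number of nonterminals in each of
  the grammars above. Guess sets $K\subseteq B\subseteq\Sc$, words
  $x_a\in\First_a$ for $a\in B$, and words $x'_a\in\Stem_{a,K}$ for
  $a\in K$, all of length at most $2^k$. Let $E$ be the set of words $u$
  such that $u|_C\in B^\infty$, $\Inf(u|_C)=K$, no $a\in B$ occurs in $u$
  until $x_a$ has occurred as a subword, and every $x'_a$ is a subword of
  $u$. This is an intersection of $O(|\Sc|)$ languages, each with a
  B\"uchi automaton of $O(2^k)$ states. So by (F3) we can test in
  exponential time whether $W_\omega\cap E\ne\emptyset$, and we accept if
  this is so.

  If the system has an infinite trace in $\Pp$, then some $u\in W_\omega$
  has an admissible projection, by Lemmas~\ref{lem:cover}
  and~\ref{lem:adm}. Any such $u$ belongs to $E$ for some guess, by
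  Lemma~\ref{lem:short}, so the algorithm accepts. Finally, if the
  algorithm accepts, then $W_\omega\cap E$ contains an ultimately periodic
  word $u$. Its projection $u|_C$ is admissible, and is finite or
  ultimately periodic. Lemmas~\ref{lem:adm} and~\ref{lem:cover} then give
  an infinite trace in $\Pp$.
\end{proof}

\section{Finite maximal traces}\label{sec:finite}

\subsection{Upper bound}

The language $L^C_g$ need not be closed under prefixes, so a position now
needs a suitable context on its right as well as on its left. We show that
exponentially many positions provide the contexts for all the others.

\begin{definition}
  A \emph{pattern} of length $m$ is an expression
  $B_0^*a_1B_1^*\cdots a_mB_m^*$ with $a_j\in\Sigma$ and
  $B_j\subseteq\Sigma$. It is \emph{valid} for $L\subseteq\Sigma^*$ if $L$
  covers the word $a_1\cdots a_m$, as well as each word
  $a_1\cdots a_j\,b\,a_{j+1}\cdots a_m$ with $0\le j\le m$ and
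  $b\in B_j$.
\end{definition}

\begin{lemma}\label{lem:pattern}
  Let $L\subseteq\Sigma^*$ have a grammar with $k$ nonterminals. A finite
  word $v$ is covered by $L$ iff it matches a valid pattern of length at
  most $2k\,2^k(k+|\Sigma|+1)^k$.
\end{lemma}

\begin{proof}
  Suppose that $v$ matches a valid pattern, with $a_1,\dots,a_m$ at a set
  of positions $Y$. By validity, every position $i$ lies in a copy
  contained in $Y\cup\set{i}$. So $v$ is covered.

  Conversely, suppose that $v$ is covered. For every position $i$, choose
  a smallest copy $X_i$ containing $i$, and a derivation tree for the word
  it spells. Consider the path from the root to the leaf $i$. No
  nonterminal occurs twice on it, since replacing the upper subtree by the
  lower one would give a smaller copy containing $i$. So at most $k-1$
  subtrees hang off the path. By minimality and Lemma~\ref{lem:short},
  each has at most $2^k$ leaves. Hence $|X_i|\le k2^k$.

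  The \emph{type} of $i$ is the sentential form $\alpha a\beta$, where $a$
  is the letter at $i$, and $\alpha$ and $\beta$ list the roots of the
  subtrees to the left and to the right of the path. It has length at most
  $k$, so there are at most $(k+|\Sigma|+1)^k$ types. Let $Y$ be the union
  of the sets $X_i$ for which $i$ is the first or the last position of its
  type. Then $|Y|$ is within the stated bound.

  Take any position $i$, of type $\alpha a\beta$, and let
  $i'\le i\le i''$ be the first and the last position of this type. The
  set
  \[
    \set{p\in X_{i'}:p<i'}\;\cup\;\set{i}\;\cup\;\set{p\in X_{i''}:p>i''}
  \]
  spells a word $xay$, where $\alpha$ derives $x$ and $\beta$ derives $y$.
  So it is a copy of $L$ that contains $i$ and is contained in
  $Y\cup\set{i}$. Thus $Y$ and all the sets $Y\cup\set{i}$ are unions of
  copies. Write $v=v_0a_1v_1\cdots a_mv_m$, where $a_1,\dots,a_m$ are at
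  the positions of $Y$, and let $B_j$ be the set of letters of $v_j$. This
  gives a valid pattern that $v$ matches.
\end{proof}

\begin{proposition}\label{prop:finite}
  The existence of a finite maximal trace in $\Pp$ can be decided in
  \NEXPTIME.
\end{proposition}

\begin{proof}
  Guess $g\in G$ and compute a grammar for $L^C_g$. Guess a pattern whose
  length $m$ is within the bound of Lemma~\ref{lem:pattern}. Validity
  concerns at most $1+(m+1)|\Sc|$ words, of length at most $m+1$. For each
  position of each of them, guess a copy that contains it and check the
  copy by a membership test. Finally, test if $W_g$ contains a word $u$
  such that $u|_C$ matches the pattern. This is an emptiness test for a
  pushdown automaton of exponential size. Correctness follows from
  Lemmas~\ref{lem:cover} and~\ref{lem:pattern}.
\end{proof}

\subsection{Lower bound}

As in~\cite{FMW16}, the leader writes down a tiling, and each contributor
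checks one vertical constraint. Maximality forces the contributors to read
the whole tiling.

\begin{proposition}\label{prop:hard}
  The max-safe problem is \NEXPTIME-hard.
\end{proposition}

\begin{proof}
  The following tiling problem is \NEXPTIME-complete, see
  e.g.~\cite{vEB97}. We are given a finite set $\Theta$ of tiles,
  relations $\Hor,\Ver\subseteq\Theta^2$, and a word $x\in\Theta^n$ with
  $n\ge1$. Let $N=2^n$. We ask for a word $t_1\cdots t_{N^2}$ that starts
  with $x$, such that $(t_j,t_{j+1})\in\Hor$ whenever $N$ does not divide
  $j$, and $(t_{j-N},t_j)\in\Ver$ whenever $j>N$.

  \smallskip\noindent\emph{Two languages.}
  The register values are the tiles and four new symbols $\#$, $\ok$,
  $\diamond$, $\bot$. We put $g_\init=\ok$ and $\top=w(\bot)$. Let $\Row$
  be the set of words of $\Theta^N$ whose adjacent tiles are related by
  $\Hor$, and let $\Row_x$ consist of those that start with $x$. With the
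  homomorphisms $\varphi(t)=w(t)\,w(\#)$ and
  $\psi(t)=w(t)\,r(\ok)\,w(\#)$, the language of the leader is
  \[
    \Lambda_D=\varphi(\Row_x)\,\psi(\Row)^{N-1}.
  \]
  The language of the contributors is $\Lambda_C=Z_{N^2-N}$, where
  \begin{gather*}
    I=\set{\Cr(t)\,\Cr(\#):t\in\Theta},\qquad
    Z_\ell=\bigcup_{0\le i<\ell}I^{i}\,Z\,I^{\ell-1-i},\\
    Z=\bigcup_{(t,t')\in\Ver}
      \Cr(t)\,\Cr(\#)\;I^{N-1}\;\Cr(t')\,\Cw(\ok)\,\Cr(\#).
  \end{gather*}
  So a contributor reads $N^2$ tiles, each followed by $\#$. He writes
  $\ok$ once, right after a tile that is compatible with the tile he read
  $N$ places earlier.

  Both languages have grammars computable in polynomial time. Powers are
  obtained by repeated squaring, and $Z_\ell$ is obtained in the same way
  from $Z_1=Z$ and
  $Z_{\ell+\ell'}=Z_\ell I^{\ell'}\cup I^\ell Z_{\ell'}$. The sets $\Row$
  and $\Row_x$ are intersections of $\Theta^N$ with languages of small
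  finite automata.

  \smallskip\noindent\emph{The processes.}
  A grammar for a language without $\e$ can be put in polynomial time into
  Greibach normal form, with rules $A\to a\gamma$ where $\gamma$ is a word
  of nonterminals~\cite{BK99}. Do this for $\Lambda_D$ and $\Lambda_C$,
  remove useless nonterminals, and let $\Dd$ and $\Cc$ perform leftmost
  derivations on their stacks, above a bottom marker. A process has
  \emph{finished} when its derivation is complete. We add the following
  moves, each sequence ending in a state without transitions:
  \begin{itemize}
  \item an unfinished leader can do $\top$;
  \item a finished leader does $w(\diamond)\,r(\ok)\,\top$;
  \item an unfinished contributor can do $\Cr(\diamond)\,\Cw(\ok)$.
  \end{itemize}
  All runs are finite, because $\Lambda_D$ and $\Lambda_C$ are finite.
  Call a run \emph{complete} if it uses no added move and every process
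  finishes.

  A complete run followed by $w(\diamond)$ is maximal and avoids $\top$.
  Conversely, take a maximal run without $\top$. At its end the leader
  cannot write, so she has done $w(\diamond)$ and is waiting for $\ok$.
  Contributors write only $\ok$, so none has written since, and the
  register still holds $\diamond$. No contributor has read $\diamond$,
  since he would then have written $\ok$ or be able to. None is
  unfinished, since he could read $\diamond$. So the run is a complete run
  followed by $w(\diamond)$. It remains to show that a complete run exists
  iff a tiling does.

  \smallskip\noindent\emph{Complete runs and tilings.}
  Given a tiling, take one contributor for each $j$ with $N<j\le N^2$. For
  $j=1,\dots,N^2$, the leader writes $t_j$ and all contributors read it;
  if $j>N$, contributor $j$ writes $\ok$ and the leader reads it; then the
  leader writes $\#$ and all contributors read it. This gives a complete
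  run.

  In any complete run, the leader writes a sequence
  $t_1,\#,\dots,t_{N^2},\#$ that satisfies the initial and horizontal
  constraints. Each contributor performs $2N^2$ reads of values that only
  the leader can supply, and two consecutive reads have different values.
  So they read from distinct writes of the leader, in order. As there are
  exactly $2N^2$ such writes, his $i$-th read sees her $i$-th write. In
  particular, if he writes $\ok$ after his $j$-th tile, this happens after
  she writes her $j$-th tile and before she writes another tile. Now let
  $j>N$. The leader reads $\ok$ between her $j$-th tile and the next $\#$.
  The contributor who wrote it must have done so after his $j$-th tile, so
  $(t_{j-N},t_j)\in\Ver$.
\end{proof}

\section{Regular \texorpdfstring{$\Cc$}{C}-expanding properties}
\label{sec:general}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:safe}]
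  A maximal trace is either infinite or finite, so
  Propositions~\ref{prop:infinite} and~\ref{prop:finite} give the upper
  bound, for automata and for formulas. The max-safe problem is a special
  case: its property is $\Cc$-expanding, and is defined both by a
  one-state automaton and by the formula $\mathsf{G}\neg\top$, where
  $\top$ is the distinguished action. So Proposition~\ref{prop:hard} gives
  the lower bound.
\end{proof}

\begin{remark}
  Silent moves of the processes can be accommodated. Label them by a new
  letter of $\Sc$ or of $\Sd$ that leaves the register unchanged, and
  count a state with such a move as not blocked. Replace $\Pp$ by its
  inverse image under erasing the two new letters. This property is
  $\Cc$-expanding and has an automaton of linear size in that for $\Pp$,
  so the proof of the upper bound applies unchanged.
\end{remark}

For Theorem~\ref{th:live} we evaluate the criterion of
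Proposition~\ref{prop:infinite} in less space. Like~\cite{FMW16}, we use
here the \emph{downward closure} of a language, the set of all subwords of
its words. From a pushdown automaton on finite words one can compute in
polynomial time a $1$-bounded Petri net that accepts the downward closure
of its language~\cite[Cor.~6.3]{MTZ22}. Such a net can be simulated
nondeterministically, letter by letter, in polynomial space.

\begin{proof}[Proof of Theorem~\ref{th:live}]
  Guess $K=\Inf(u|_C)$ and the list of the letters of $u|_C$ in the order
  of their first occurrences. In every $u\in W_\omega$ that agrees with
  the guess, insert a new letter $\$_a$ just before the first occurrence
  of each listed letter $a$. Since the order is fixed, the resulting words
  are accepted by a pushdown automaton of polynomial size. By (F3) and
  (F1), the set $W$ of their finite prefixes has a grammar of polynomial
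  size.

  One of these words $u$ has an admissible projection iff some word of $W$
  has a subword in $\First_a\,\$_a$ for every listed $a$, and a subword in
  $\Stem_{a,K}$ for every $a\in K$. This condition does not change if $W$
  is replaced by its downward closure. We guess a word of the downward
  closure letter by letter. In parallel, for each of the at most $2|\Sc|$
  languages, we guess a subword and its leftmost derivation. By
  Lemma~\ref{lem:short}, for a grammar with $k$ nonterminals it suffices
  to store $k$ pending nonterminals. The procedure uses polynomial space,
  and Savitch's theorem concludes.
\end{proof}

\section{Conclusion}

When a property tolerates repeated contributor actions, the contributors
only have to cover their part of the trace. The \NEXPTIME upper bound
of~\cite{FMW16} then follows from two lemmas about words,
Lemmas~\ref{lem:adm} and~\ref{lem:pattern}. They also indicate why finite
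maximal traces are the harder case. An infinite trace has to meet at most
two subword conditions per letter, while a finite one needs contexts for
exponentially many types, and the algorithm has to guess how these are
interleaved.

\end{document}
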